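\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\a{\alpha}
\def\b{\beta}
\def\p{\partial}
\def\vt{\vartheta}
\def\tr{{\rm tr}}
\def\Tr{{\rm Tr}}
\def\cN{{\cal N}}
\def\cD{{\cal D}}
\def\cG{{\cal G}}
\def\cS{{\cal S}}
\def\cW{{\cal W}}
\def\f{\frac}

\begin{document}

\begin{center}
{\Large\bf The Effective Action of $\cN=2$, $d3$ Super Chern-Simons-Matter Theories to Two Loops and All Orders in the Background Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the background Feynman gauge, the kinetic operator of the $\cN=2$, $d3$ Chern-Simons superfield differentiates only half of the Grassmann coordinates. We deduce a selection rule for supergraphs, valid at every loop order and for any off-shell non-Abelian background. It implies that all graphs made of gauge lines alone vanish, so the one-loop effective action is exactly a sum of chiral determinants. The complete two-loop effective action in the vector multiplet sector reduces to a sunset integral of $\cN=1$ scalar Green functions. From it we compute the two-loop superfield potential and polarization operator for arbitrary gauge group and matter representation.
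\end{abstract}

\section{Introduction}

Supersymmetric Chern-Simons-matter theories supply a large class of three-dimensional conformal field theories, among them the BLG and ABJM models of multiple M2-branes \cite{BLG,ABJM}. Their gauge fields do not propagate classically and acquire dynamics through loops. These corrections are collected in the effective action. The background field method in $\cN=2$ superspace allows one to compute it with gauge invariance and four supercharges manifest.

Buchbinder and Pletnev \cite{BP} formulated this method for non-Abelian Chern-Simons-matter models. They showed that the $\eta$-invariant of the gauge operator vanishes and expanded the one-loop effective action to order $F^4$. The subject is reviewed in \cite{rev}, and the chiral determinant on a constant Abelian background was found in \cite{BPS}. At two loops, Buchbinder, Merzlikin and Samsonov \cite{BMS} treated Abelian models on slowly varying backgrounds up to four derivatives. Two-loop results are also available for flavor current correlators \cite{CDFKS} and for the planar gauge propagator in the component Landau gauge \cite{BGLMPS}. To our knowledge, the non-Abelian superfield effective action has not been obtained beyond one loop, and the one-loop vector contribution has not been determined to all orders.

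In this paper we solve both problems, in the gauge used in \cite{BP} and with no restriction on the background vector multiplet. The results are the following.
\begin{enumerate}
\item A selection rule (\ref{rule}) holds at all loop orders. In particular, every supergraph built only of gauge lines is zero.
\item The one-loop vector contribution vanishes to all orders in the field strength and its derivatives, which gives the exact one-loop action (\ref{one}). The vector $F^4$ term displayed in \cite{BP} turns out to be identically zero.
\item The two-loop effective action is given by the closed formula (\ref{two}), which also covers the BLG and ABJM models.
\item Its leading low-energy term is (\ref{pot}), and its full quadratic part in the massless theory is (\ref{polgen}).
\end{enumerate}
We test the two-loop formula against a component calculation and against the contact term of \cite{CDFKS}.

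Our tools are the standard $\cN=1$ decomposition of $\cN=2$ superspace \cite{ZP,Iv} and the usual counting of spinor derivatives in covariant supergraphs \cite{1001,GZ}. The new point is that the gauge propagator is ultralocal in one of the two spinor coordinates, so the counting can be done for that coordinate alone.

Section 2 fixes the notation and expresses the chiral propagator through $\cN=1$ operators. Section 3 contains the Feynman rules and the selection rule. Sections 4 and 5 are devoted to the one-loop and two-loop effective actions.

\section{$\cN=2$, $d3$ superfield models}

We use the conventions of \cite{rev}. The metric is $(+,-,-)$, and
\be
D_\a=\f{\p}{\p\theta^\a}+i\bar\theta^\b\p_{\a\b},\qquad
\bar D_\a=-\f{\p}{\p\bar\theta^\a}-i\theta^\b\p_{\a\b},\qquad
d^7z=\f1{16}d^3x\,D^2\bar D^2 ,
\ee
with $D^2=D^\a D_\a$ and $\bar D^2=\bar D^\a\bar D_\a$. The covariant derivatives are $\cD_\a=e^{-2V}D_\a e^{2V}$ and $\bar\cD_\a=\bar D_\a$. The strengths are $G=\f i4\bar D^\a(e^{-2V}D_\a e^{2V})$, $W_\a=\bar\cD_\a G$ and $\bar W_\a=\cD_\a G$. From the algebra we need only
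\be\label{alg}
\{\cD_\a,\cD_\b\}=\{\bar\cD_\a,\bar\cD_\b\}=0,\qquad
\f i4(\bar\cD^\a\cD_\a-\cD^\a\bar\cD_\a)=G .
\ee

The classical action is
\be
S=S_{CS}-\int d^7z\,\bar Qe^{2V}Q+\Big(\int d^5z\,{\cal F}(Q)+c.c.\Big),
\ee
where $Q$ is chiral in a representation $R$, and the Chern-Simons term is defined by its variation \cite{Iv}
\be\label{var}
\delta S_{CS}=\f1{2\pi}\int d^7z\,\langle G,e^{-2V}\delta e^{2V}\rangle .
\ee
Here $\langle X,Y\rangle=k_{ab}X^aY^b$ is a nondegenerate invariant form with inverse $k^{ab}$. For a simple group it equals $k\,\tr XY$, and for $U(1)$ one has $S_{CS}=\f k{2\pi}\int d^7z\,VG$. We assume that ${\cal F}$ has no terms of degree below four. This includes the $\cN=3$, ABJM and BLG models, once their auxiliary chiral fields are eliminated. A flavor background is included by adding its generators to $V$ and setting $k^{ab}=0$ along them.

Introduce $\vt=\theta-\bar\theta$ and $\chi=\theta+\bar\theta$. Then
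\be\label{flat}
D_\a+\bar D_\a=2\f{\p}{\p\vt^\a}-i\vt^\b\p_{\a\b},\qquad
D_\a-\bar D_\a=2\f{\p}{\p\chi^\a}+i\chi^\b\p_{\a\b}.
\ee
At fixed $\chi$, the coordinates $Z=(x,\vt)$ span an $\cN=1$ superspace, which we call a slice. Define
\be
\nabla=\cD+\bar\cD,\quad \nabla'=\cD-\bar\cD,\quad
H=\f i4\nabla^\a\nabla_\a,\quad H'=-\f i4\nabla'^\a\nabla'_\a .
\ee
Their values at $V=0$ obey $H_0^2=-\Box$ and, up to $x$-derivatives, $H_0H_0'=\f14D^2\bar D^2$. We normalize the Grassmann measures by $\int d^2\vt=H_0|_{\vt=0}$ and $\int d^2\chi=H'_0|_{\chi=0}$, and put $dZ=d^3x\,d^2\vt$. Thus
\be\label{meas}
d^7z=\f14\,dZ\,d^2\chi,\qquad \delta^7(z-z')=4\,\delta(Z-Z')\,\delta(\chi-\chi') .
\ee

Call an operator \emph{of order zero} if it commutes with multiplication by $\chi$, in the graded sense. Its kernel is then annihilated by both components of $\chi-\chi'$, so it is proportional to $\delta(\chi-\chi')$. Products and inverses of such operators are again of order zero. By (\ref{flat}), $\nabla$, $H$ and $G$ are of order zero for any background. Hence the $\cN=1$ Green functions
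\be
\cG_0=H^{-1}\delta(Z-Z'),\qquad \cG_\pm=(H\mp G)^{-1}\delta(Z-Z')
\ee
depend on $\chi$ only as a parameter. Inverses are understood as expansions about $H_0^{-1}$ with the Feynman prescription.

These functions determine the chiral propagators. Put $A=\f i4\cD^2$ and $\bar A=\f i4\bar\cD^2$. By (\ref{alg}),
\be
H-G=A+\bar A+\f i2\cD^\a\bar\cD_\a,\qquad
H+G=A+\bar A+\f i2\bar\cD^\a\cD_\a .
\ee
A product of three $\cD$'s or three $\bar\cD$'s vanishes. Therefore $(H-G)\bar A=A\bar A=A(H-G)$ and $(H+G)A=\bar AA=\bar A(H+G)$, and we can define
\be\label{P}
P_+=(H-G)^{-1}A=\bar A(H-G)^{-1},\qquad
P_-=(H+G)^{-1}\bar A=A(H+G)^{-1}.
\ee
The image of $P_+$ is chiral. On a chiral $\Phi$ we have $(H-G)\Phi=A\Phi$, so $P_+\Phi=\Phi$. Also $P_+$ annihilates $\ker\cD^2$. Thus $P_+$ is the usual chiral projector $\f1{16}\Box_+^{-1}\bar\cD^2\cD^2$, where $\Box_+=-(H+G)(H-G)$ on chiral superfields. Likewise $P_-$ is the antichiral projector, and $P_+P_-=P_-P_+=0$.

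Both $A$ and $\bar A$ equal $-\f14H'_0$ up to terms with at most one $\chi$-derivative. Acting on $\delta(\chi-\chi')$, those terms vanish at $\chi=\chi'$. With (\ref{meas}) this gives the exact relation
\be\label{slice}
P_\pm(z,z')\big|_{\chi=\chi'}=-\cG_\pm(Z,Z').
\ee

\section{Background field quantization}

\subsection{Propagators and vertices}

Following \cite{BP}, we split $e^{2V}\to e^{2V}e^v$ and $Q\to Q+q$, and write $L={\rm ad}\,v$. Integrate (\ref{var}) along the path $tv$, using
$$
e^{-tv}\cD_\a e^{tv}=\sum_{j\ge0}\f{(-1)^jt^{j+1}}{(j+1)!}L^j\cD_\a v .
$$
The term of degree $n\ge2$ in $v$ is
\be\label{Sn}
S_n=-\f{i}{8\pi}\f{(-1)^n}{n!}\int d^7z\,\langle\bar\cD^\a v,L^{n-2}\cD_\a v\rangle .
\ee
We take the gauge $\a=\b=1$ of \cite{BP}, in which
\be
S_{gf}=\f i{32\pi}\int d^7z\,\langle v,(\cD^2+\bar\cD^2)v\rangle,\qquad
S_2+S_{gf}=\f1{8\pi}\int d^7z\,\langle v,Hv\rangle .
\ee
Any gauge with $\a\b=1$ reduces to this one by opposite rescalings of $\cD$ and $\bar\cD$. The propagators are
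\be\label{prop}
\langle v^a(z)v^b(z')\rangle=16\pi i\,\cG_0^{ab}(Z,Z')\,\delta(\chi-\chi'),\qquad
\langle q(z)\bar q(z')\rangle=-iP_+(z,z'),
\ee
where $\cG_0^{ab}=(\cG_0)^a{}_c\,k^{cb}$.

The Faddeev-Popov action is
\be
S_{FP}=\int d^7z\,\Big\langle b+\bar b,\ \f L2(c+\bar c)+\f L2\coth\f L2\,(c-\bar c)\Big\rangle ,
\ee
and the third ghost does not contribute \cite{BP}. The variable $\psi=c-\bar c$ runs over the image of $P_++P_-$, and $c+\bar c=(P_+-P_-)\psi$. Hence, at $Q=0$, the matter and ghost loops with insertions of $v$ are generated by
\be\label{loops}
-\Tr_R\ln\big[1+P_+(e^v-1)\big]
+\Tr_{adj}\ln\Big[1+\f L2(P_+-P_-)+\Big(\f L2\coth\f L2-1\Big)(P_++P_-)\Big].
\ee
As usual, the effective action is the sum of one-particle irreducible vacuum graphs.

The infrared cutoff of \cite{BP} adds $m^2$ to each d'Alembertian in a denominator. In our notation it is the replacement
\be\label{reg}
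(H-\mu G)^{-1}\to\big[(H+\mu G)(H-\mu G)-m^2\big]^{-1}(H+\mu G),\qquad \mu=0,\pm1 .
\ee
The new operators are still of order zero, so (\ref{slice}) and (\ref{prop}) keep their form. The vanishing statements below hold for the integrands, before any momentum integration. They are therefore valid with this cutoff and in dimensional reduction.

\subsection{A selection rule for all loop orders}

We first count the $\chi$-derivatives at a vertex. Substitute $\cD=\f12(\nabla+\nabla')$ and $\bar\cD=\f12(\nabla-\nabla')$ in (\ref{Sn}). The only term with two $\chi$-derivatives is proportional to $\langle\nabla'^\a v,L^{n-2}\nabla'_\a v\rangle$. The pairing $\langle X^\a,Y_\a\rangle$ of anticommuting spinors is symmetric, while $L$ is antisymmetric. So this term vanishes for odd $n$. The number of $\chi$-derivatives in $S_n$ is thus at most
\be
d_n=1\quad(n\ {\rm odd}),\qquad d_n=2\quad(n\ {\rm even}).
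\ee
Matter and ghost vertices put no derivatives on their gauge legs. This remains true with a background $Q$.

Take any vacuum supergraph and erase its matter and ghost lines. Call each connected component that contains a gauge line a \emph{cluster}. Let a cluster have $N_n$ vertices $S_n$, and $U_j$ matter or ghost vertices with $j$ gauge legs. We claim that \emph{for arbitrary $V$ and $Q$, the supergraph vanishes unless each of its clusters satisfies}
\be\label{rule}
U_1\ \ge\ 2+\sum_{j\ge3}(j-2)\,U_j+2\sum_{n\ge5}\Big\lfloor\f{n-3}2\Big\rfloor N_n .
\ee

To prove this, let the cluster have $N=\sum N_n+\sum U_j$ vertices and $E$ lines, so that $2E=\sum nN_n+\sum jU_j$. By (\ref{prop}), each line carries a factor $\delta(\chi_i-\chi_l)$, which is homogeneous of degree two in $\chi_i-\chi_l$. At most $\sum d_nN_n$ derivatives act on these factors. A derivative that acts on the $\chi$-dependence of $\cG_0$ leaves them unchanged.

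Every term of the integrand therefore contains a homogeneous polynomial in the differences $\chi_i-\chi_l$, of degree at least $2E-\sum d_nN_n$. There are only $2(N-1)$ independent anticommuting differences. So the term vanishes unless $2E-\sum d_nN_n\le2(N-1)$, that is,
\be
\sum_n(n-2-d_n)N_n+\sum_j(j-2)U_j+2\le0 .
\ee
Since $n-2-d_n=2\lfloor(n-3)/2\rfloor$, this is (\ref{rule}).

In particular, \emph{every irreducible supergraph without matter or ghost propagators vanishes, at any number of loops}. Indeed, such a graph has $U_1=0$. Each graph vanishes separately, whatever its color factor.

\section{One-loop effective action}

\subsection{Vanishing of the vector multiplet contribution}

Any function $f(H)$ is of order zero. Its kernel contains $\delta(\chi-\chi')$ and vanishes on the diagonal, so
\be\label{zero}
\Tr\,f(H)=0 .
\ee
Take $f=e^{tH^2}$ and $f=He^{tH^2}$. The first choice shows that the heat trace vanishes, and with it the vector contribution $\Gamma_v^{(1)}=\f i4\Tr\ln H^2$. The second shows that $\eta_H(s)=0$ for all $s$. The value at $s=0$ was obtained in \cite{BP}, in accord with the absence of a level shift \cite{KLL}.

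Section 4.2 of \cite{BP} gives a vector contribution proportional to
\be\label{F4}
\tr_{adj}\Big(\cW^\a\cW_\a\cW^\b\cW_\b-\f12\cW^\a\cW^\b\cW_\a\cW_\b\Big),\qquad \cW=W-\bar W,
\ee
and notes that it vanishes in the Abelian case. By (\ref{zero}) it must vanish for every group, and this can be seen directly. Abbreviate $\tr(\cW_1\cW_1\cW_2\cW_2)$ by $(1122)$, and so on. Moving one anticommuting matrix around the trace changes the sign, so
$$
(2211)=(1122),\qquad (1221)=(2112)=-(1122),\qquad (1212)=-(2121).
$$
The first trace in (\ref{F4}) is $(1212)+(2121)-(1221)-(2112)=2(1122)$. The second is $(1122)+(2211)-(1221)-(2112)=4(1122)$. The combination is zero.

\subsection{Ghost and matter superfields}

Define $\Gamma_R$ by $e^{i\Gamma_R}=\int Dq\,D\bar q\,e^{-i\int d^7z\,\bar qq}$, for a covariantly chiral $q$ in the representation $R$. The ghosts are two adjoint chiral superfields of opposite statistics. At $Q=0$ we conclude that, for any $V$,
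\be\label{one}
\Gamma^{(1)}=\Gamma_R-2\Gamma_{adj},\qquad \Gamma_{adj}=\f i2\Tr_+\ln\Box_+ .
\ee
The chiral heat kernel thus determines the whole one-loop action. For example, $\Gamma^{(1)}$ vanishes identically in a theory with two adjoint chiral fields. It also vanishes in the $U(N)\times U(N)$ ABJM model when the two background vector multiplets are equal.

Consider pure $SU(N)$ theory on a Cartan background with $D^\a W_\a=0$ and $x$-independent strengths. The chiral determinant is then known \cite{BPS}. Eq.~(4.22) of \cite{rev} gives it for three ghosts, and taking two instead we obtain
\be
\Gamma^{(1)}=-\f1\pi\sum_{I<J}\int d^7z\Big[G\ln G+\f14\int_0^\infty\!\f{ds\,e^{isG^2}}{\sqrt{i\pi s}}\f{W^2\bar W^2}{B^2}\Big(\f{\tanh(sB/2)}{sB/2}-1\Big)\Big]_{IJ}.
\ee
Here the strengths are those of $V_I-V_J$, ordered so that $G>0$, and $B^2=\f12D_\a W^\b D_\b W^\a$. By (\ref{zero}), this is the complete one-loop result on such backgrounds, with all powers $F^{2n}$ included.

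\section{Two-loop effective action}

\subsection{Arbitrary vector multiplet background}

Set $Q=0$. An irreducible two-loop graph has either one quartic vertex or two cubic ones. If it has no gauge line, it comes from the quartic superpotential and vanishes because $\langle qq\rangle=0$. If it has a gauge line, (\ref{rule}) requires $U_1\ge2$. So only one topology survives: a matter or ghost loop crossed by a single gauge line. Expanding (\ref{loops}) gives
\be
i\Gamma^{(2)}=\Big\langle\f12\Tr_R(vP_+vP_+)-\f18\Tr_{adj}\big[L(P_+-P_-)L(P_+-P_-)\big]\Big\rangle .
\ee
The gauge propagator sets $\chi=\chi'$, so (\ref{slice}) applies to the other two lines. With (\ref{meas}) and (\ref{prop}) we arrive at
\be\label{two}
\boxed{\begin{aligned}
\Gamma^{(2)}=2\pi\int d^7z\,dZ'\ \cG_0^{ab}(Z,Z')\Big\{&\tr_R\big[T_a\,\cG_+(Z,Z')\,T_b\,\cG_+(Z',Z)\big]\\
&-\f14\tr_{adj}\big[T_a\,X(Z,Z')\,T_b\,X(Z',Z)\big]\Big\}
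\end{aligned}}
\ee
where $X=\cG_+-\cG_-$, and all Green functions are taken on the slice through $z$.

This formula is exact in the background, and no derivatives act on its three propagators. For pure Chern-Simons theory only the second line is present. At $m=0$ one has $X=2\,\cG_+G\,\cG_-$, so that line contains two explicit factors of the classical equation of motion $G$.

\subsection{The leading low-energy contribution}

Let $V$ lie in the Cartan subalgebra. At fixed $m$, the integrand of (\ref{two}) has a local expansion in spinor derivatives of $G$. Its leading term is a potential,
\be
\Gamma^{(2)}=\int d^7z\,f^{(2)}(G)+\dots,
\ee
which generates the $F^2$ terms in components. To find it we take $G$ constant and the connection on the slice flat.

Let $\rho$ be the $\cN=1$ supersymmetric interval, so that for any function $F$
\be\label{rho}
H_0\,\delta(\vt-\vt')F(x-x')=F(\rho).
\ee
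It reduces to $x-x'$ when $\vt=\vt'$, or when one of $\vt,\vt'$ is zero. If $\mu G$ has the eigenvalue $g$, then (\ref{reg}) gives
\be
\cG=-\big[1+g\,\delta(\vt-\vt')\big]\Delta_M(\rho),\qquad
\Delta_M=(\Box+M^2)^{-1}\delta^3,\qquad M=\sqrt{g^2+m^2}.
\ee
After Wick rotation, $\Delta_M=ie^{-Mr}/4\pi r$ and $d^3x=-i\,d^3x_E$. Shifting the integration variable $x'$ to $\rho$, we find
\be\label{sun}
\int dZ'\,\cG_1\cG_2\cG_3=-(g_1+g_2+g_3)\int d^3x\prod_i\Delta_{M_i}
=\f{g_1+g_2+g_3}{16\pi^2}\ln\f{\Lambda}{M_1+M_2+M_3}.
\ee
This integral is familiar from $\cN=1$ effective superpotentials, see e.g.\ \cite{BGKS}. The term with the ultraviolet cutoff $\Lambda$ is linear in $G$ and drops out under $\int d^7z$.

Choose an orthonormal weight basis $w$ of $R$. Let $g_w$ be the eigenvalue of $G$ on $w$, and define
\be
C_{ww'}=k^{ab}(T_a)_{w'w}(T_b)_{ww'} .
\ee
The gauge line has $g_3=0$. The ghost term of (\ref{two}) contains the factor $\sum_{\epsilon,\epsilon'=\pm}\epsilon\epsilon'(\epsilon g_w+\epsilon'g_{w'})=0$. Only matter contributes, and
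\be\label{pot}
f^{(2)}=-\f1{8\pi}\sum_{w,w'}C_{ww'}\,(g_w+g_{w'})\ln(M_w+M_{w'}+m).
\ee
The limit $m\to0$ is finite. For $U(N)_k$ with $N_f$ fundamental and $\tilde N_f$ antifundamental fields it equals
\be\label{UN}
f^{(2)}=-\f{N_f-\tilde N_f}{8\pi k}\sum_{I,J=1}^N(G_I+G_J)\ln\big(|G_I|+|G_J|\big).
\ee

Conjugate representations give opposite contributions to (\ref{pot}). Hence the potential vanishes for pure Chern-Simons theory, for $\cN=3$ models, and for the ABJM and BLG models. For two fields of opposite $U(1)$ charge this agrees with \cite{BMS}. The introduction of that paper describes its conclusions as extending to a single chiral field, whereas (\ref{UN}) gives $f^{(2)}=-\f1{4\pi k}G\ln|G|$ in that case. We therefore check it in components.

Take constant $\sigma=G|$ and ${\sf D}=HG|$. Our result predicts the term $-\f14\p_\sigma^2f^{(2)}\,{\sf D}^2={\sf D}^2/16\pi k\sigma$ in the potential energy. In components, the scalar has mass $M=\sqrt{\sigma^2+{\sf D}}$ and the fermion has mass $\sigma$. Photon exchange vanishes in the scalar loop and is independent of ${\sf D}$ in the fermion loop. The remaining irreducible graphs are the exchange contractions of $\f{4\pi}k\sigma|\varphi|^4$ and of the gaugino-induced vertex $\f{4\pi}k|\varphi|^2\bar\psi\psi$ \cite{LLW}. Using $\langle|\varphi|^2\rangle=-M/4\pi$ and $\langle\bar\psi\psi\rangle=\sigma|\sigma|/2\pi$, their sum is
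\be
\f{\sigma}{4\pi k}\big(M^2-2|\sigma|M\big)=-\f{\sigma^3}{4\pi k}+\f{{\sf D}^2}{16\pi k\sigma}+O({\sf D}^3).
\ee
The ${\sf D}^2$ term has the predicted sign and coefficient.

\subsection{The polarization operator}

We now find the part of (\ref{two}) quadratic in $V$, at $m=0$ and arbitrary momentum, using dimensional reduction. By gauge invariance it suffices to take $V$ along one Cartan generator. From now on $G$ is the corresponding Abelian strength, and $w$ also denotes the charge of the weight $w$.

Let $\cG_{q,\mu}=(H_q-\mu G)^{-1}\delta$, where $H_q$ acts on fields of charge $q$. Consider
\be
\cS(q,\mu)=\int d^7z\,dZ'\prod_{i=1}^3\cG_{q_i,\mu_i}(Z,Z'),\qquad q_1+q_2+q_3=0 .
\ee
Integration by parts gives $\cG_{q,\mu}(Z',Z)=\cG_{-q,\mu}(Z,Z')$. So $\cS$ is even in $q$ and has no terms bilinear in $q$ and $\mu$.

By $\cN=1$ supersymmetry, the kernel between two insertions of $\mu G$ has the form $a(\Box)+b(\Box)H_0$. The reflection $x\to-x$, $\vt\to i\vt$ reverses $H_0$ and $dZ$ and preserves the free kernel $\cG_{0,0}$. It therefore excludes $a$. To second order in $V$,
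\be\label{Sq}
\cS(q,\mu)=\cS(q,0)+\int d^7z\,G\Big[c_1\sum_i\mu_i^2+c_2\sum_{i<j}\mu_i\mu_j\Big]H_0^{-1}G ,
\ee
where $c_1$ and $c_2$ are functions of $\Box$.

The term $\cS(q,0)$ is fixed by chirality. Let $Y(z,z')$ be the product of three kernels $P_+$ with charges $q_i$. It is neutral, chiral in $z$ and antichiral in $z'$. Hence $(D-\bar D)Y=\pm(D+\bar D)Y$ at each of the two points. By (\ref{flat}), the $\chi$- and $\chi'$-derivatives of $Y$ are total derivatives on the slices. So $\int dZ\,dZ'\,Y$ does not depend on $\chi$ or $\chi'$. Set $\chi=\chi'$, use (\ref{slice}) and integrate over $\chi$. The result is $\cS(q,q)=0$, and (\ref{Sq}) becomes
\be\label{S}
\cS(q,\mu)=\int d^7z\,G\Big[c_1\sum_i(\mu_i^2-q_i^2)+c_2\sum_{i<j}(\mu_i\mu_j-q_iq_j)\Big]H_0^{-1}G .
\ee

The coefficients $c_1,c_2$ are defined on a single slice, so we may find them with the test function $G=\delta(\vt)\,{\sf D}(x)$. For it,
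\be\label{test}
\int dZ\,GH_0^{-1}G=-\int d^3x\,{\sf D}\,\Box^{-1}{\sf D}.
\ee
The free Green function is $-\Delta(\rho)$, with $\Delta=\Box^{-1}\delta^3$. The insertions sit at $\vt=0$, so lines with one or two insertions do not depend on $\vt,\vt'$. They equal the operator products $\Delta{\sf D}\Delta$ and $-\Delta{\sf D}\Delta{\sf D}\Delta$. We also need two facts:
\be
\int d^2\vt\,d^2\vt'\,F(\rho)=-\Box F(x-x'),\qquad
\int d^3x\,e^{ipx}\Delta(x)^2=\f{i}{8|p|}.
\ee
The first follows from (\ref{rho}). The second is the one-loop bubble, with $|p|$ the Euclidean momentum.

For $c_2$, two lines have one insertion each. The Grassmann integrals turn the third line into $\delta^3(x-x')$. The graph factorizes into two bubbles,
$$
\int d^3x\,\big[(\Delta{\sf D}\Delta)(x,x)\big]^2=-\f1{64}\int d^3x\,{\sf D}\,\Box^{-1}{\sf D}.
$$
For $c_1$, one line has both insertions. The other two give $-\Box(\Delta^2)$, which is $-i|l|/8$ at momentum $l$. The Wick rotation of the remaining loop supplies a factor $i$. Comparing with (\ref{test}),
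\be
c_2=\f1{64},\qquad
c_1=\f{|p|^2}{8}\int\f{d^3l_E}{(2\pi)^3}\f1{|l|^3\,|l+p|^2}=\f1{16\pi^2}\ln\f{|p|}{\lambda}.
\ee
The last integral diverges logarithmically at $l\to0$. Its pole at $d=3$ and the accompanying constant are absorbed in the infrared scale $\lambda$.

The matter term of (\ref{two}) has $q=(w,-w',w'-w)$ and $\mu=(w,w',0)$. The bracket in (\ref{S}) is then $c_2(w^2+w'^2)-c_1(w-w')^2$. In the ghost term we sum over $\mu=(\epsilon w,\epsilon'w',0)$ with the sign $\epsilon\epsilon'$, which leaves $4c_2ww'$. Altogether, $\Gamma^{(2)}=\int d^7z\,G\,\Pi\,H_0^{-1}G+O(V^3)$ with
\be\label{polgen}
\Pi=\f{\pi}{32}\Big[\sum_RC_{ww'}(w^2+w'^2)-\sum_{adj}C_{ww'}\,ww'\Big]
-\f1{8\pi}\ln\f{|p|}\lambda\,\sum_RC_{ww'}(w-w')^2 .
\ee

For a simple group with dual Coxeter number $h$, define $C_r$ and $I_r$ in each irreducible component $r$ of $R$ by $k^{ab}T_aT_b=C_r/k$ and $\tr_r=I_r\tr$. In the adjoint representation $C=I=2h$. Using $k^{ab}T_aGT_b=(C_r-h)G/k$, we get
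\be\label{pol}
\Gamma^{(2)}=\f1k\,\tr\int d^7z\,G\Big[\f\pi{16}\Big(\sum_rC_rI_r-h^2\Big)-\f h{4\pi}\sum_rI_r\,\ln\f{|p|}\lambda\Big]H_0^{-1}G+O(V^3).
\ee

At this order $G=\f12(H_0+H_0')V$, and $H_0=H_0'$ on linear superfields. Hence $\int d^7z\,GH_0^{-1}G=\int d^7z\,VG$, so (\ref{pol}) has the tensor structure of the Chern-Simons term. It is the first term of the nonlocal gauge invariant functional (\ref{two}), and it does not renormalize the level.

The logarithm appears only when the gauge line is charged under the background. It is the infrared divergence of the loop-corrected gauge propagator studied by Leoni and Mauri \cite{LM}. For pure Chern-Simons theory it is absent, and the two-loop coefficient is the finite number $-\pi h^2/16k$.

As a gauge independent test, take $U(1)_k$ theory with $N_f$ pairs of fields of charge $\pm1$, and let $V$ couple to the axial symmetry. The gauge tadpoles cancel within each pair, so there are no reducible graphs. Each of the $2N_f$ fields has $w=w'=1$ and $C_{ww}=1/k$. Then (\ref{polgen}) gives
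\be
\Gamma^{(2)}=\f{\kappa}{2\pi}\int d^7z\,VG+O(V^3),\qquad \kappa=\f{\pi^2N_f}{4k}.
\ee
This is the flavor contact term found in \cite{CDFKS}, where it was also matched with localization on $S^3$.

\section{Summary and Conclusion}

In the background Feynman gauge, the $\cN=2$ Chern-Simons propagator is ultralocal in one of the two spinor coordinates. This fact yields the all-loop selection rule (\ref{rule}) and removes every purely gauge supergraph. It makes the one-loop formula (\ref{one}) exact, and it reduces the non-Abelian two-loop effective action to the single expression (\ref{two}). We evaluated the potential and the polarization operator that follow from it, and both passed independent Abelian tests.

These results have three limitations. First, they refer to the gauges $\a\b=1$. As in \cite{BP}, the off-shell non-Abelian effective action depends on that choice, although the flavor current correlators obtained from it do not. Second, we have not evaluated the higher-derivative terms contained in (\ref{two}). Third, only the selection rule has been established for a nonzero matter background. Since it holds there without change, it should simplify the computation of the ABJM and BLG effective actions on their moduli spaces.

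\begin{thebibliography}{99}
\bibitem{BLG} J.~Bagger, N.~Lambert, Phys. Rev. D77 (2008) 065008; A.~Gustavsson, Nucl. Phys. B811 (2009) 66.
\bibitem{ABJM} O.~Aharony, O.~Bergman, D.L.~Jafferis, J.~Maldacena, JHEP 10 (2008) 091.
\bibitem{BP} I.L.~Buchbinder, N.G.~Pletnev, \emph{The background field method for $\cN=2$, $d3$ super Chern-Simons-matter theories}, JHEP 11 (2011) 085, arXiv:1108.2966.
\bibitem{rev} I.L.~Buchbinder, N.G.~Pletnev, I.B.~Samsonov, \emph{Background field formalism and construction of effective action for $\cN=2$, $d=3$ supersymmetric gauge theories}, arXiv:1206.5711.
\bibitem{BPS} I.L.~Buchbinder, N.G.~Pletnev, I.B.~Samsonov, JHEP 04 (2010) 124, arXiv:1003.4806.
\bibitem{BMS} I.L.~Buchbinder, B.S.~Merzlikin, I.B.~Samsonov, \emph{Two-loop low-energy effective action in Abelian supersymmetric Chern-Simons matter models}, arXiv:1311.5001.
\bibitem{CDFKS} C.~Closset, T.T.~Dumitrescu, G.~Festuccia, Z.~Komargodski, N.~Seiberg, arXiv:1205.4142 and arXiv:1206.5218.
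\bibitem{BGLMPS} M.S.~Bianchi, L.~Griguolo, M.~Leoni, A.~Mauri, S.~Penati, D.~Seminara, \emph{Framing and localization in Chern-Simons theories with matter}, arXiv:1604.00383.
\bibitem{ZP} B.M.~Zupnik, D.G.~Pak, Theor. Math. Phys. 77 (1988) 1070.
\bibitem{Iv} E.A.~Ivanov, Phys. Lett. B268 (1991) 203.
\bibitem{1001} S.J.~Gates, M.T.~Grisaru, M.~Ro\v cek, W.~Siegel, \emph{Superspace}, hep-th/0108200.
\bibitem{GZ} M.T.~Grisaru, D.~Zanon, Nucl. Phys. B252 (1985) 578.
\bibitem{KLL} H.-C.~Kao, K.~Lee, T.~Lee, Phys. Lett. B373 (1996) 94.
\bibitem{BGKS} V.~Bashmakov, J.~Gomis, Z.~Komargodski, A.~Sharon, arXiv:1802.10130.
\bibitem{LLW} C.~Lee, K.~Lee, E.J.~Weinberg, Phys. Lett. B243 (1990) 105.
\bibitem{LM} M.~Leoni, A.~Mauri, \emph{On the infrared behaviour of 3d Chern-Simons theories in $\cN=2$ superspace}, arXiv:1006.2341.
\end{thebibliography}

\end{document}
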